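# A short proof of the Hellmich–Köstler–Kümmerer cocycle correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hellmich, Köstler and Kümmerer proved that the norm-continuous unital cocycles of a non-commutative continuous Bernoulli shift correspond bijectively to the additive cocycles satisfying a structure equation. We prove their theorem, with both of its formulas, from one inequality for finite sums and without stochastic calculus. The key observation is that $u$ corresponds to $b$ exactly when $u_h$ and $1+b_h$ agree to first order at $h=0$.

## 1. Previous work and what is new

The main result of [HKK, Theorems 6.4.1 and 6.4.4] is a bijection between unital and additive cocycles in a Hilbert module over a von Neumann algebra $\mathcal A_0$. Its proof occupies Sections 7 and 8 of that paper and has four parts:

1. an operator-valued Itô integral, the Itô identity, and a Picard existence theorem;
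2. a computation of the generator of the completely positive semigroup defined by the solution;
3. the construction of the logarithm, from mixed-moment formulas and estimates of double sums;
4. separate computations of $\mathrm{Ln}\circ\mathrm{Exp}$ and $\mathrm{Exp}\circ\mathrm{Ln}$, the second by evaluating ten inner products.

I know of no other proof in this generality. The closest results are the following.

- Köstler [K] surveys a tracial version for unitary cocycles, also based on Itô integration.
- Margetts and Srinivasan [MS, §5] prove a scalar version for super product systems, using a calculus very similar to that of [HKK].
- Bhat, Lindsay and Mukherjee [BLM] treat additive units in product systems of Hilbert spaces, by way of Fock systems.
- Liebscher and Skeide [LS] obtain units in product systems of modules as limits of products, after constructing a larger product system that contains the candidate limit.

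**What is new.** We characterize the correspondence by a condition at time zero, which we call *tangency*. Telescoping identities and one inequality (Lemma 2) show that every cocycle of either kind has exactly one tangent partner. The two maps are then automatically inverse to each other, so part 4 disappears. No integration theory, Picard iteration, mixed-moment formula or Fock space is used, and the structure equation comes from expanding one square. The proof also covers non-unital cocycles and gives a product formula for the exponential.

**Borrowed ideas.** Passing between additive and multiplicative processes through sums and products of increments is classical. See Skorokhod [S], and [SSV] for tensor-independent quantum Lévy processes. Comparing a partition with a refinement is the method of the sewing lemma [G, FP]. Estimating means and fluctuations on different scales is familiar from the Euler scheme and from Lê's stochastic sewing lemma [L].

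No result of these papers is used. Beyond the basic properties of conditional expectations, we need two textbook facts.

- **(F1)** If a von Neumann algebra has a separating vector, then each of its normal positive functionals has the form $(\xi,\cdot\,\xi)$ [KR, Theorem 7.2.3].
- **(F2)** A norm-continuous semigroup $(T_t)_{t\ge0}$ in a unital Banach algebra, with $T_0=1$, has the form $e^{tG}$.

## 2. Setting and statement

Let $\mathcal A$ be a von Neumann algebra with a faithful normal state $\psi$, acting on its GNS space $(H,\Omega)$. A continuous Bernoulli shift provides the following data.

- Von Neumann subalgebras $\mathcal A_0\subset\mathcal A_I\subset\mathcal A$, increasing in the interval $I\subset\mathbb R$, with $\psi$-preserving conditional expectations $E$ onto $\mathcal A_0$ and $E_I$ onto $\mathcal A_I$.
- A pointwise weak\*-continuous group $(S_t)_{t\in\mathbb R}$ of $\psi$-preserving automorphisms that fixes $\mathcal A_0$ pointwise and satisfies $S_t\mathcal A_I=\mathcal A_{I+t}$.
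- Independence: $E(aa')=E(a)E(a')$ whenever $a\in\mathcal A_I$, $a'\in\mathcal A_J$ and $I\cap J=\emptyset$.

The further standing assumptions of [HKK] are not needed.

Put $H_0=\overline{\mathcal A_0\Omega}$ and identify $a\in\mathcal A$ with $a|_{H_0}\in B(H_0,H)$. Let $\mathcal E$ and $\mathcal E_I$ be the strong closures of $\mathcal A$ and $\mathcal A_I$ in $B(H_0,H)$. They are complete in the operator norm, which is the norm $\|\cdot\|_0$ of [HKK]. The inner product $\langle x,y\rangle=x^*y$ takes values in $\mathcal A_0$, represented on $H_0$, because $\langle a,a'\rangle=E(a^*a')$ for $a,a'\in\mathcal A$.

Extend $E$ to $\mathcal E$ by composing with the projection onto $H_0$. Then $Ex=\langle1,x\rangle$, and both $E$ and $\mathrm{id}-E$ are contractions. Extend $S_t$ by composing with the unitary $a\Omega\mapsto S_t(a)\Omega$, which fixes $H_0$ pointwise. Then $S_t$ preserves inner products, $ES_t=E$, and $S_t\mathcal E_I=\mathcal E_{I+t}$.

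To state the cocycle identity one must multiply a future element by a past one. This product is [HKK, Proposition 5.3.1]. We construct it directly.

**Lemma 1.** *For each $t$, multiplication extends to a separately strongly continuous bilinear map $\mathcal E_{[t,\infty)}\times\mathcal E_{(-\infty,t]}\to\mathcal E$, and*
$$\langle xy,x'y'\rangle=\langle y,\langle x,x'\rangle y'\rangle. \tag{1}$$

*Proof.* Use the subscripts $+$ and $-$ for $[t,\infty)$ and $(-\infty,t]$. Let $a\in\mathcal A_+$ and $a'\in\mathcal A_-$. Independence gives $\psi(a'S_\varepsilon(a))=\psi(a'E(a))$ for $\varepsilon>0$. Letting $\varepsilon\to0$ shows that $E_-=E$ on $\mathcal A_+$. Hence
$$\|a\eta\|^2=(\eta,E(a^*a)\eta)$$
for $\eta=a'\Omega$, and so for all $\eta\in H_-:=\overline{\mathcal A_-\Omega}$.

Given $\eta\in H_-$, use (F1) to choose $\xi\in H_0$ defining the same functional on $\mathcal A_0$. Then $\|a\eta\|=\|a\xi\|$ for all $a\in\mathcal A_+$. So $a\mapsto a\eta$ extends to a strongly continuous linear map $x\mapsto\hat x\eta$ on $\mathcal E_+$, with
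$$\|\hat x\eta\|^2=\|x\xi\|^2=(\eta,\langle x,x\rangle\eta).$$
The map $\hat x:H_-\to H$ is linear, being a pointwise limit of linear maps. The display shows that it is bounded and, by polarization, that $\hat x^*\hat x'=\langle x,x'\rangle|_{H_-}$. Each $y\in\mathcal E_-$ has range in $H_-$, and $xy:=\hat x\circ y$ has the stated properties. ∎

By separate continuity, the algebraic rules of $\mathcal A$ persist. The product does not depend on $t$, has unit $1$, is associative on time-ordered triples, and is preserved by each $S_s$. It maps $\mathcal E_I\times\mathcal E_J$ into $\mathcal E_{I'}$ whenever $I\cup J\subset I'$. For $x$ in the future and $y,z$ in the past, (1) gives
$$\|xy\|\le\|x\|\,\|y\|,\qquad \langle z,xy\rangle=\langle z,(Ex)y\rangle,\qquad E(xy)=(Ex)(Ey). \tag{2}$$

**Cocycles.** An *additive cocycle* is a norm-continuous family $b_t\in\mathcal E_{[0,t]}$, $t\ge0$, with
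$$b_{s+t}=b_s+S_sb_t.$$
A *multiplicative cocycle* is a norm-continuous family $u_t\in\mathcal E_{[0,t]}$, $t\ge0$, with
$$u_{s+t}=(S_su_t)u_s,\qquad u_0=1.$$
It is *unital* if $\langle u_t,u_t\rangle=1$ for all $t$. In that case the condition $u_0=1$ is redundant, since (1) gives $\|u_0-1\|=\|u_0(u_0-1)\|=0$.

If $b$ is additive, then $Eb_t$ is continuous and additive in $t$, so $Eb_t=tK$ for some $K\in\mathcal A_0$. Thus $b$ amounts to a pair $(c,K)$, where $c_t=b_t-tK$ is an additive cocycle with $Ec_t=0$.

**Partitions.** For a finite partition $Z$ of an interval, $|Z|$ denotes its mesh and $\sum_Z$ denotes summation over its cells $[p,q]$. We write
$$b_{p,q}=S_pb_{q-p}=b_q-b_p,\qquad u_{p,q}=S_pu_{q-p}.$$
Thus $u_{r,q}=u_{p,q}u_{r,p}$ for $r\le p\le q$.

**The Itô equation.** A family $y$ is *adapted* if $y_t\in\mathcal E_{(-\infty,t]}$. By a *solution* of
$$y_t=1+\int_0^t dc_s\,y_s+\int_0^tKy_s\,ds \tag{3}$$
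we mean a locally bounded adapted family with $y_0=1$ such that, for every $t>0$, the Riemann sums $\sum_Z b_{p,q}y_p$ over $[0,t]$ converge strongly to $y_t-1$ as $|Z|\to0$.

In [HKK, §7.2] the integral is this same strong limit, taken for piecewise strongly continuous adapted integrands. The solution below is norm-continuous, so it lies in that class, and our uniqueness statement covers that whole class.

**Definition.** A multiplicative cocycle $u$ and an additive cocycle $b$ are *tangent* if the remainder $\rho_h=u_h-1-b_h$ satisfies
$$\|\rho_h\|=o(\sqrt h)\quad\text{and}\quad\|E\rho_h\|=o(h)\qquad(h\to0).$$

**Theorem.** *Tangency is a bijection between multiplicative cocycles $u$ and additive cocycles $b_t=c_t+tK$. For a tangent pair the following hold.*

**(a)** *$u$ is the unique solution of (3), and its Riemann sums converge in norm.*

**(b)** *$A_t:=Eu_t$ equals $e^{tK}$. In norm, over partitions $Z$ of $[0,t]$,*
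$$b_t=\lim_{|Z|\to0}\sum_ZS_p(u_{q-p}-1),\qquad c_t=\lim_{|Z|\to0}\sum_ZS_p(u_{q-p}-A_{q-p}).$$

**(c)** *$u$ is unital if and only if $\langle c_t,c_t\rangle+t(K+K^*)=0$ for all $t\ge0$.*

Restricted to unital cocycles, with $u=\mathrm{Exp}(b)$ and $b=\mathrm{Ln}(u)$, this is the full statement of [HKK, Theorems 6.4.1 and 6.4.4].

## 3. The inequality

For $h>0$ put
$$[x]_h=\max\bigl\{\|x\|/\sqrt h,\ \|Ex\|/h\bigr\}.$$
This is a shift-invariant norm equivalent to $\|\cdot\|$. Tangency says that $[\rho_h]_h\to0$.

**Lemma 2.** *Let $Z$ be a partition of an interval of length $T$. For each cell $[p,q]$, let $x_p\in\mathcal E_{[p,q]}$ and $y_p\in\mathcal E_{(-\infty,p]}$. Then*
$$\Bigl[\sum_Zx_py_p\Bigr]_T\le(1+\sqrt T)\,\max_Z\,[x_p]_{q-p}\,\|y_p\|.$$

*Proof.* Call the maximum $m$. Write $x_py_p=(Ex_p)y_p+z_p$, where $z_p=(x_p-Ex_p)y_p$. The terms $(Ex_p)y_p$ have a sum of norm at most $mT$.

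By (2), $z_p$ is orthogonal to $\mathcal E_{(-\infty,p]}$, which contains $1$ and all the earlier $z$'s. So $E\sum z_p=0$ and
$$\Bigl\|\sum z_p\Bigr\|^2=\Bigl\|\sum\langle z_p,z_p\rangle\Bigr\|\le\sum\|x_p\|^2\|y_p\|^2\le m^2T.$$
Hence $\sum x_py_p$ has norm at most $m(T+\sqrt T)$, and its expectation has norm at most $mT$. ∎

The increments of both kinds of cocycle are bounded in these norms.

Let $b$ be additive. By (2), $c_s$ is orthogonal to $S_sc_t$. So the continuous function $\langle c_t,c_t\rangle$ is additive in $t$, and
$$\langle c_t,c_t\rangle=t\langle c_1,c_1\rangle,\qquad\langle b_t,b_t\rangle=t\langle c_1,c_1\rangle+t^2K^*K. \tag{4}$$
Together with $Eb_h=hK$, this gives
$$\beta:=\sup_{0<h\le1}[b_h]_h<\infty.$$

Let $u$ be multiplicative. By (2) and (1), $A_t=Eu_t$ and $R_t=\langle u_t,\cdot\,u_t\rangle$ are norm-continuous semigroups, of elements of $\mathcal A_0$ and of bounded maps on $\mathcal A_0$ respectively. By (F2), $A_h-1=O(h)$ and
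$$\langle u_h-1,u_h-1\rangle=(R_h(1)-1)-(A_h-1)-(A_h-1)^*=O(h).$$
Therefore
$$M:=\sup_{0<h\le1}[u_h-1]_h<\infty.$$

## 4. Proof of the theorem

When a partition $W$ refines $Z$ and $p\in W$, we write $\bar p$ for the last point of $Z$ with $\bar p\le p$.

### Step 1. Every $u$ has a tangent $b$

For a partition $Z$ of $[0,t]$ with $|Z|\le1$, put $L_Z=\sum_Z(u_{p,q}-1)$. Let $W$ refine $Z$. The differences
$$u_{\bar p,q}-u_{\bar p,p}=(u_{p,q}-1)u_{\bar p,p},$$
taken over the cells of $W$, telescope inside each cell of $Z$. Their sum is therefore $L_Z$, and
$$L_Z-L_W=\sum_W(u_{p,q}-1)(u_{\bar p,p}-1).$$
Since $\|u_{\bar p,p}-1\|\le M\sqrt{|Z|}$, Lemma 2 gives
$$[L_Z-L_W]_t\le(1+\sqrt t)\,M^2\sqrt{|Z|}. \tag{5}$$

Any two partitions have a common refinement. So $L_Z$ converges in norm, as $|Z|\to0$, to some $b_t\in\mathcal E_{[0,t]}$. Put $b_0=0$. Concatenating partitions gives $b_{s+t}=b_s+S_sb_t$.

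Now take $t=h\le1$ and $Z=\{0,h\}$ in (5), and let $|W|\to0$:
$$[u_h-1-b_h]_h\le2M^2\sqrt h.$$
In particular $\|b_{t+h}-b_t\|=\|b_h\|\to0$. So $b$ is an additive cocycle tangent to $u$.

### Step 2. Every $b$ has a tangent $u$

Fix $\delta\in(0,1]$ with $4\beta\sqrt\delta\le1$. If $W$ partitions an interval of length $T\le\delta$ and $y$ is adapted, Lemma 2 gives
$$\Bigl\|\sum_Wb_{p,q}y_p\Bigr\|\le2\beta\sqrt T\,\max\|y_p\|\le\tfrac12\max\|y_p\|. \tag{6}$$

For a partition $W$ of $[0,t]$, define $P^W_r\in\mathcal E_{[0,r]}$ for $r\in W$ by setting $P^W_0=1$ and $P^W_q=(1+b_{p,q})P^W_p$ for each cell. Then
$$P^W_r-P^W_s=\sum_{W\cap[s,r]}b_{p,q}P^W_p\qquad(s<r\text{ in }W).$$

Suppose first that $t\le\delta$. By (6), $\max\|P^W_r\|\le1+\frac12\max\|P^W_r\|$. Solving this and applying (6) again gives
$$\|P^W_r\|\le2,\qquad\|P^W_r-P^W_s\|\le4\beta\sqrt{r-s}. \tag{7}$$
If $W$ refines $Z$, the additivity of $b$ gives
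$$P^W_r-P^Z_r=\sum_{W\cap[0,r]}b_{p,q}\,(P^W_p-P^Z_{\bar p})\qquad(r\in Z).$$
Put $D=\max_{r\in Z}\|P^W_r-P^Z_r\|$. By (7), each factor in parentheses has norm at most $4\beta\sqrt{|Z|}+D$. So (6) gives $D\le\frac12(4\beta\sqrt{|Z|}+D)$, that is, $D\le4\beta\sqrt{|Z|}$. Hence
$$u_t:=\lim_W P^W_t\in\mathcal E_{[0,t]} \tag{8}$$
exists in norm for $t\le\delta$, along the net of all partitions ordered by refinement. Put $u_0=1$.

For partitions $W$ of $[0,s]$ and $W'$ of $[0,t]$, we have
$$P^{W\cup(s+W')}_{s+t}=(S_sP^{W'}_t)\,P^W_s.$$
So if the limit (8) exists at $s$ and at $t$, then it exists at $s+t$ and equals $(S_su_t)u_s$. Thus $u$ is defined for all times, satisfies the cocycle identity, and is locally bounded. It is norm-continuous, because for $h\le\delta$
$$\|u_{t+h}-u_t\|\le\|u_h-1\|\,\|u_t\|\le4\beta\sqrt h\,\|u_t\|.$$

Finally, for $h\le\delta$ we have $P^W_h-1-b_h=\sum_Wb_{p,q}(P^W_p-1)$. Lemma 2 and (7) give, in the limit,
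$$[u_h-1-b_h]_h\le8\beta^2\sqrt h.$$
So $u$ is tangent to $b$.

### Step 3. Tangent cocycles determine each other

Let $u$ and $b$ be any tangent pair, and let $Z$ be a partition of $[0,t]$. Summing $b_q-b_p=b_{p,q}$ and $u_q-u_p=(u_{p,q}-1)u_p$ over the cells gives
$$\sum_Z(u_{p,q}-1)-b_t=\sum_ZS_p\rho_{q-p},$$
$$u_t-1-\sum_Zb_{p,q}u_p=\sum_Z(S_p\rho_{q-p})\,u_p.$$
By Lemma 2 and tangency, both right-hand sides tend to $0$ in norm as $|Z|\to0$.

The first identity gives the formula for $b_t$ in (b), so **$u$ determines $b$**. Applying $\mathrm{id}-E$ gives the formula for $c_t$. Also $A_h=1+hK+E\rho_h=1+hK+o(h)$, so the semigroup $A$ has generator $K$. This proves (b).

The second identity says that $u$ solves (3), with Riemann sums converging in norm. Let $y$ be any solution and put $w=y-u$. Suppose that $w$ vanishes on $[0,s]$, as it does for $s=0$. For $s<t\le s+\delta$, the element $w_t$ is a strong limit of sums $\sum_Zb_{p,q}w_p$ to which only cells inside $[s,s+\delta]$ contribute. Norm bounds pass to strong limits, so (6) yields
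$$\sup_{[s,s+\delta]}\|w\|\le\tfrac12\sup_{[s,s+\delta]}\|w\|<\infty.$$
Thus $w$ vanishes on $[0,s+\delta]$, and by induction everywhere. This proves (a), so **$b$ determines $u$**.

Together with Steps 1 and 2, this shows that tangency is a bijection.

### Step 4. The structure equation

Put $f(t)=\langle u_t,u_t\rangle$ and $Q=\langle c_1,c_1\rangle+K+K^*$. By (4), the structure equation in (c) says that $Q=0$.

By tangency and $\|b_h\|=O(\sqrt h)$, each of $\langle1,\rho_h\rangle$, $\langle b_h,\rho_h\rangle$ and $\langle\rho_h,\rho_h\rangle$ is $o(h)$. So (4) gives
$$f(h)=\langle1+b_h,1+b_h\rangle+o(h)=1+hQ+o(h).$$
If $u$ is unital, it follows that $Q=0$.

Conversely, let $Q=0$. By (1), $f(s+h)-f(s)=\langle u_s,(f(h)-1)u_s\rangle$. Dividing $[0,t]$ into $n$ equal steps, we obtain
$$\|f(t)-1\|\le n\,\|f(t/n)-1\|\,\sup_{s\le t}\|u_s\|^2\longrightarrow0\qquad(n\to\infty).$$
Hence $u$ is unital. This proves (c) and completes the proof. ∎

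## 5. Consequences

**Product formula.** By (8), the exponential is the norm limit, under refinement of the partition $0=t_0<\dots<t_n=t$,
$$\mathrm{Exp}(b)_t=\lim\,(1+b_{t_{n-1},t_n})\cdots(1+b_{t_0,t_1}).$$

**The other forms stated in [HKK].** The correspondence for unitary cocycles, [HKK, Theorem 6.5.1], is the restriction of the bijection to those $u$ whose values are unitaries of $\mathcal A$.

The introduction of [HKK] states the theorem for weak\*-continuous unital cocycles when $\dim\mathcal A_0<\infty$. In that case $A_h\to1$ in norm, and
$$\|u_{t+h}-u_t\|^2\le\|u_h-1\|^2=\|2-A_h-A_h^*\|\to0.$$
Such cocycles are therefore norm-continuous, and the theorem applies to them.
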